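\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ospt}{\mathrm{ospt}}

\begin{document}

\title[Positive crank and rank moments]
{A short proof of the asymptotic formulas for positive crank and rank moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Mahlburg determined the asymptotic behavior of the positive crank and rank moments of integer partitions, and of their difference. We give a short proof of their theorem that treats all orders at once, including nonintegral ones.

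The only facts about partitions that we assume are the classical generating functions for the two statistics and the leading term of the Hardy--Ramanujan formula. The cancellation between crank and rank is controlled by a counting argument based on Dyson's recurrences, and the theorem then follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{S:intro}

The rank and the crank were invented to explain Ramanujan's congruences modulo $5$, $7$, and $11$ for the partition function $p(N)$, whose generating function is
\[
\sum_{N\geq 0}p(N)q^N=\frac{1}{(q)_\infty},\qquad (q)_\infty:=\prod_{j\geq 1}\left(1-q^j\right).
\]
Dyson's \emph{rank} \cite{Dy44} of a partition is its largest part minus its number of parts. The \emph{crank} of Andrews and Garvan \cite{AndG88} is the largest part if the partition has no ones. If it has $o>0$ ones, then the crank is $\mu-o$, where $\mu$ counts the parts that exceed $o$.

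For $m\geq 1$ and $N\in\Z$, we write $M(m,N)$ and $N(m,N)$ for the number of partitions of $N$ having crank $m$ and rank $m$, respectively, with the customary exception $M(1,1):=1$. These functions, like $p(N)$, vanish for $N<0$. Their generating functions are \cite{AndG88, AS54, Gar88}
\begin{align}
\label{E:Mgen}
\sum_{N\geq 0}M(m,N)q^N&=\frac{1}{(q)_\infty}\sum_{n\geq 1}(-1)^{n-1}q^{\frac{n(n-1)}{2}+mn}\left(1-q^n\right),\\
\label{E:Ngen}
\sum_{N\geq 0}N(m,N)q^N&=\frac{1}{(q)_\infty}\sum_{n\geq 1}(-1)^{n-1}q^{\frac{n(3n-1)}{2}+mn}\left(1-q^n\right).
\end{align}

The study of the moments of these statistics began with Atkin and Garvan \cite{AG03}. The moments of odd order vanish by symmetry, which led Andrews, Chan, and Kim \cite{ACK13} to sum over positive $m$ only. We use their definition, but allow the order to be real.

\begin{definition}
For $r>0$, the \emph{positive crank and rank moments} of order $r$ are
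\[
M_r^+(N):=\sum_{m\geq 1}m^rM(m,N),\qquad N_r^+(N):=\sum_{m\geq 1}m^rN(m,N).
\]
\end{definition}

Our purpose is to give a simple proof of the following theorem, which for $r\in\N$ is the main result of Bringmann and Mahlburg \cite{BM14}. We write
\[
\zeta^*(z):=\left(1-2^{1-z}\right)\zeta(z)
\]
for the entire function that continues the series $\sum_{n\geq 1}(-1)^{n-1}n^{-z}$.

\begin{theorem}
\label{T:main}
Fix a real number $r>0$, and let $N\to\infty$.
\begin{enumerate}
\item
The two moments satisfy
\[
M_r^+(N)\sim N_r^+(N)\sim\gamma_r\,N^{\frac r2-1}e^{\pi\sqrt{\frac{2N}{3}}},
\qquad
\gamma_r:=\Gamma(r+1)\,\zeta^*(r)\,\frac{6^{\frac r2}}{4\sqrt3\,\pi^r}.
\]
\item
Their difference satisfies
\[
M_r^+(N)-N_r^+(N)\sim\delta_r\,N^{\frac r2-\frac32}e^{\pi\sqrt{\frac{2N}{3}}},
\qquad
\delta_r:=\Gamma(r+1)\,\zeta^*(r-2)\,\frac{6^{\frac{r-1}{2}}}{4\sqrt3\,\pi^{r-1}}.
\]
\end{enumerate}
The constants $\gamma_r$ and $\delta_r$ are positive.
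\end{theorem}

\begin{remarks*}
{\it 1.} In particular, $M_r^+(N)>N_r^+(N)$ for large $N$. For $r\in\N$, this inequality holds for every $N\geq 1$ by \cite{ACK13}.

\noindent{\it 2.} The difference of the first moments is the function $\ospt(N)$ of \cite{ACK13}. Since $\zeta^*(-1)=\frac14$, the theorem contains the formula $\ospt(N)\sim\frac14p(N)$ of \cite{BM14}.

\noindent{\it 3.} Diaconis, Janson, and Rhoades \cite{DJR13} identified the limit law of the rank and crank as the logistic distribution, and derived the rank formula in part (1) for all real $r>0$. Their argument starts from the asymptotics of the even moments in \cite{BMR11}, and does not address part (2).

\noindent{\it 4.} Bringmann and Mahlburg remark that their method also yields lower order terms. We prove their theorem as stated, and make no claim about such terms.
\end{remarks*}

The proof in \cite{BM14} has three cases. For $r\geq 3$, it expands the generating functions of symmetrized moments near $q=1$, using a Mittag-Leffler decomposition and estimates for false theta functions, and then applies Wright's Circle Method. The case $r=2$ is taken from \cite{BM09}. The case $r=1$ uses the monotonicity of $\ospt(N)$, Ingham's Tauberian theorem, and a result on Durfee squares.

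We work instead with the number of partitions whose crank or rank is at least $m$. Apart from \eqref{E:Mgen} and \eqref{E:Ngen}, we need only the formula of Hardy and Ramanujan \cite{HR18},
\begin{equation}
\label{E:HR}
p(N)\sim\frac{1}{4\sqrt3\,N}\,e^{\pi\sqrt{\frac{2N}{3}}},
\end{equation}
which itself has an elementary proof \cite{Erd42, New51}. The two counts are alternating sums of values of $p$, and when $m$ has order $\sqrt N$ one can insert \eqref{E:HR} term by term. This direct approach to the rank and crank is known from the work of Parry and Rhoades \cite{PR17} and of Zhou \cite{Zho18}. The difficulty lies in the range $m=o(\sqrt N)$, where the sums exhibit a great deal of cancellation.

Two earlier lines of work cover this range, and they are the closest to ours. Liu and Zhou \cite{LZ19} found asymptotic formulas for both counts and for their difference, uniformly for $m=o(N^{3/4})$. These are much more precise than the limits that we use, and Theorem \ref{T:main} could be deduced from them. Their proof combines the full asymptotic expansion of $p(N)$ with uniform expansions of false theta functions. On the combinatorial side, Chen, Ji, and Zang \cite{CJZ15, CJZ17} proved that the two counts interlace, as conjectured in \cite{BM09}, by means of a long series of injections on Durfee rectangle symbols.

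Our observation is that it suffices to bound the difference of the two counts up to a constant factor, and that such a bound follows in a few lines from Dyson's recurrences (Proposition \ref{P:bound}). We therefore need neither of these results. No generating function has to be estimated, and no value of $r$ is exceptional.

In Section \ref{S:Tail} we reduce Theorem \ref{T:main} to a uniform bound and a pointwise limit. Section \ref{S:Comb} contains the counting argument, and Section \ref{S:Asymp} finishes the proof by applying \eqref{E:HR}.

\section{Tail sums}
\label{S:Tail}

For $m\geq 1$ and $N\in\Z$, define the \emph{tail sums} and their difference by
\begin{gather*}
T_1(m,N):=\sum_{j\geq m}M(j,N),\qquad T_3(m,N):=\sum_{j\geq m}N(j,N),\\
D(m,N):=T_1(m,N)-T_3(m,N).
\end{gather*}
We also set
\[
u(N):=p(N)-p(N-1),\qquad t:=\frac{\pi}{\sqrt{6N}}\quad\text{(when $N\geq 1$)}.
\]
Thus $u(N)$ counts the partitions of $N$ that have no ones.

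\subsection{Main results for tail sums}

We compare $T_1$ and $T_3$ with $p$, and we compare $D$ with $u$. To handle these together, let $(A,f,s)$ denote any one of the triples
\[
(T_1,p,0),\qquad (T_3,p,0),\qquad (D,u,2).
\]

\begin{theorem}
\label{T:tail}
The following hold for each of the three triples.
\begin{enumerate}
\item
Uniformly for $m\geq 1$ and $N\geq 2$, we have $|A(m,N)|\ll e^{-mt/2}f(N)$.
\item
If $N\to\infty$ and $mt\to x>0$, then
\[
\frac{A(m,N)}{f(N)}\longrightarrow\varphi_s(x):=\sum_{n\geq 1}(-1)^{n-1}n^se^{-nx}.
\]
\end{enumerate}
Moreover, $u(N)\sim t\,p(N)$ as $N\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main} from Theorem \ref{T:tail}]
Since $j^r=r\int_0^jy^{r-1}\,dy$, the integral
\[
A_r(N):=r\int_0^\infty y^{r-1}A(\lceil y\rceil,N)\,dy
\]
equals $M_r^+(N)$, $N_r^+(N)$, or $M_r^+(N)-N_r^+(N)$, according as $A$ is $T_1$, $T_3$, or $D$. Substitute $y=x/t$. By Theorem \ref{T:tail}, the quotient $A(\lceil x/t\rceil,N)/f(N)$ is $O(e^{-x/2})$ uniformly in $N$, and tends to $\varphi_s(x)$. Dominated convergence gives
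\begin{equation}
\label{E:limit}
\frac{t^rA_r(N)}{f(N)}\longrightarrow r\int_0^\infty x^{r-1}\varphi_s(x)\,dx=\Gamma(r+1)\,\zeta^*(r-s).
\end{equation}
To justify the last equality, note that
\[
\varphi_0(x)=\frac{1}{e^x+1},\qquad
\varphi_2(x)=\varphi_0''(x)=\frac{e^x\left(e^x-1\right)}{\left(e^x+1\right)^3}.
\]
Both functions lie strictly between $0$ and $e^{-x}$ for $x>0$. Hence the two sides of the equality are holomorphic for $\operatorname{Re}(r)>0$, and termwise integration shows that they agree for $r>s+1$. We also see that the limit is positive for $r>0$.

Using $u(N)\sim t\,p(N)$, we can now rewrite \eqref{E:limit} as
\begin{align*}
M_r^+(N)\sim N_r^+(N)&\sim\Gamma(r+1)\,\zeta^*(r)\,t^{-r}p(N),\\
M_r^+(N)-N_r^+(N)&\sim\Gamma(r+1)\,\zeta^*(r-2)\,t^{1-r}p(N).
\end{align*}
Inserting \eqref{E:HR} and the value of $t$ gives the stated formulas.
\end{proof}

\subsection{Series and recurrences}

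The generating functions \eqref{E:Mgen} and \eqref{E:Ngen} telescope when summed over $m$. Thus, for $\ell\in\{1,3\}$, $m\geq 1$, and $N\in\Z$,
\begin{equation}
\label{E:series}
T_\ell(m,N)=\sum_{n\geq 1}(-1)^{n-1}\,p\left(N-mn-\frac{n(\ell n-1)}{2}\right).
\end{equation}
Separating the first term and replacing $n$ by $n+1$ in the others, we find that
\begin{equation}
\label{E:Dyson}
\begin{aligned}
T_1(m,N)&=p(N-m)-T_1(m+1,N-m),\\
T_3(m,N)&=p(N-m-1)-T_3(m+3,N-m-1).
\end{aligned}
\end{equation}
These recurrences are due to Dyson \cite{Dy69, Dy89}; see also Berkovich and Garvan \cite{BG02}.

\section{Combinatorial bounds}
\label{S:Comb}

The goal of this section is the following pair of inequalities.

\begin{proposition}
\label{P:bound}
For $m\geq 1$, $N\in\Z$, and $\ell\in\{1,3\}$, we have
\[
0\leq T_\ell(m,N)\leq p(N-m)
\qquad\text{and}\qquad
|D(m,N)|\leq\sum_{j=0}^{3}u(N-m-j).
\]
\end{proposition}

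We first record what can be gained from a few simple injections.

\begin{lemma}
\label{L:inj}
Let $N\in\Z$.
\begin{enumerate}
\item
If $m\geq 1$, then $M(m,N)\leq u(N-m)$ and $N(m,N)\leq u(N-m-1)$.
\item
If $k\geq 2$ and $m\geq k-1$, then
\[
M(k,N)\leq M(k,N+k)\qquad\text{and}\qquad N(m,N)\leq N(m,N+k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A partition with positive crank or rank has largest part at least $2$, and adding $1$ to this part decreases neither statistic. Hence, for $j\geq 2$,
\[
T_\ell(j+1,N-1)\leq T_\ell(j,N-1)\leq T_\ell(j,N).
\]
Subtracting the recurrences \eqref{E:Dyson} for $m+1$ from those for $m$, we obtain
\begin{align*}
M(m,N)-u(N-m)&=T_1(m+2,N-m-1)-T_1(m+1,N-m)\leq 0,\\
N(m,N)-u(N-m-1)&=T_3(m+4,N-m-2)-T_3(m+3,N-m-1)\leq 0.
\end{align*}

(2) Take a partition with crank $k$. If it has no ones, then its largest part is $k$, and we insert another part $k$. If it has $o>0$ ones, then its largest part exceeds $o$, and we add $k$ to that part. This map preserves the crank and the number of ones, and it is injective.

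A partition with rank $m$ has largest part at least $m+1\geq k$. Add $1$ to this part and insert a new part $k-1$. This map preserves the rank, and it is also injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bound}]
The tail sums are nonnegative, so the first claim follows from \eqref{E:Dyson}. For the second, fix $m$, put $k:=m+1$, and define
\begin{align*}
E(N)&:=T_3(m,N)-T_1(k,N),\\
a(N)&:=N(m,N)+N(m+1,N)+N(m+2,N),\\
b(N)&:=M(k,N).
\end{align*}
The recurrences for $T_3(m,N)$ and $T_1(k,N)$ begin with the same term $p(N-k)$, which therefore cancels:
\[
E(N)=T_1(k+1,N-k)-T_3(m+3,N-k).
\]
Adding $E(N-k)=T_3(m,N-k)-T_1(k,N-k)$ gives
\[
E(N)+E(N-k)=a(N-k)-b(N-k).
\]
Since $E$ vanishes at negative integers, iteration yields
\[
E(N)=\sum_{j\geq 1}(-1)^{j-1}a(N-jk)-\sum_{j\geq 1}(-1)^{j-1}b(N-jk).
\]
By Lemma \ref{L:inj} (2), the nonnegative numbers $a(N-jk)$ and $b(N-jk)$ are weakly decreasing in $j\geq 0$. The two alternating sums thus lie in $[0,a(N)]$ and $[0,b(N)]$, respectively. As $D(m,N)=M(m,N)-E(N)$, it follows that
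\[
-a(N)\leq D(m,N)\leq M(m,N)+M(m+1,N).
\]
Applying Lemma \ref{L:inj} (1) to both ends proves the claim.
\end{proof}

\begin{remark*}
The interlacing theorem of \cite{CJZ15, CJZ17} is the sharper statement $0\leq D(m,N)\leq M(m,N)$. For finer monotonicity results in the spirit of Lemma \ref{L:inj} (2), see Chan and Mao \cite{CM14} and Ji and Zang \cite{JZ18}.
\end{remark*}

\section{Asymptotic behavior}
\label{S:Asymp}

It remains to prove Theorem \ref{T:tail}. We begin with some standard consequences of \eqref{E:HR}.

\begin{lemma}
\label{L:shift}
We have $u(N)\sim t\,p(N)$ as $N\to\infty$. Furthermore, the following hold for $f\in\{p,u\}$ and integers $k$.
\begin{enumerate}
\item
Uniformly for $k\geq 0$ and $N\geq 2$, we have $f(N-k)\ll e^{-kt/2}f(N)$.
\item
If $N\to\infty$ and $kt\to x\in\R$, then $f(N-k)/f(N)\to e^{-x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c:=\pi\sqrt{2/3}$, so that $t=c/(2\sqrt N)$. We first derive (1) and (2) from the assumption that $f(N)\sim CN^{-\alpha}e^{c\sqrt N}$ for some $C,\alpha>0$. For $k\leq N$,
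\begin{equation}
\label{E:sqrt}
c\sqrt N-c\sqrt{N-k}=\frac{2kt}{1+\sqrt{1-k/N}},
\end{equation}
and this gives (2). Next, $g(N):=f(N)e^{-c\sqrt N/2}$ is positive for $N\geq 2$ and is asymptotic to a function that eventually increases to infinity. Hence $g(N-k)\ll g(N)$ for $0\leq k\leq N$. In this range \eqref{E:sqrt} is at least $kt$, so (1) follows. For $k>N$ it is trivial.

By \eqref{E:HR}, the assumption holds for $f=p$. It will also hold for $f=u$ once we show that $u(N)\sim t\,p(N)$. Adding $1$ to the largest part shows that $u(N)$ is weakly increasing for $N\geq 1$. For fixed $x>0$, large $N$, and $h:=\lceil x/t\rceil$, we therefore have
\[
p(N)-p(N-h)\leq h\,u(N)\leq p(N+h)-p(N).
\]
Divide by $ht\,p(N)$ and use (2) for $p$. This shows that every limit point of $u(N)/(t\,p(N))$ lies between $(1-e^{-x})/x$ and $(e^x-1)/x$. Now let $x\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}]
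The final assertion is contained in Lemma \ref{L:shift}, and part (1) follows from Proposition \ref{P:bound} and Lemma \ref{L:shift} (1).

For part (2), observe that the arguments of $p$ in the two series \eqref{E:series} differ by $n^2$, so that
\begin{equation}
\label{E:Dseries}
D(m,N)=\sum_{n\geq 1}(-1)^{n-1}\sum_{j=0}^{n^2-1}u\left(N-mn-\frac{n(n-1)}{2}-j\right).
\end{equation}
By \eqref{E:series} and \eqref{E:Dseries}, in all three cases $A(m,N)/f(N)=\sum_{n\geq 1}(-1)^{n-1}w_n$, where $w_n$ is a sum of $n^s$ quotients $f(N-k)/f(N)$ with $mn\leq k\leq mn+2n^2$. For fixed $n$, Lemma \ref{L:shift} (2) gives $w_n\to n^se^{-nx}$. As soon as $mt\geq x/2$, Lemma \ref{L:shift} (1) gives $w_n\ll n^se^{-nx/4}$, uniformly in $n$ and $N$. This majorant is summable, so we may pass to the limit term by term.
\end{proof}

\end{document}
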